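\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,cite}
\newcommand{\ac}{\alpha_{\rm c}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf THE SPINLESS RELATIVISTIC HULTH\'EN PROBLEM:\\[1ex]
LEVEL INTERLACING AND TWO-SIDED BOUNDS}\\[3ex]
December 2026\\[4ex]{\bf Abstract}
\end{center}

\noindent For potentials with a Coulomb singularity, lower limits
on the excited levels of the spinless Salpeter equation, and upper
limits on their number, are scarce. For a class of such potentials
containing the Hulth\'en, Yukawa and Coulomb ones, we prove that
the s-wave levels interlace with those of a Schr\"odinger
comparison problem, up to and including the critical coupling. In
particular, relativistic kinematics adds at most one s-wave bound
state. For the Hulth\'en potential, we derive closed-form lower
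limits on all levels and a finite limit on their total number. At
any subcritical coupling, we also obtain elementary lower limits
that converge to each s-wave level. The parameter set studied in
the literature is shown to support exactly two bound states, both
of which we enclose in narrow intervals.

\section{Incentive: Enclosing Semirelativistic Energy Levels}

Two particles of mass $m>0$ bound by the Hulth\'en potential are
described, in the spinless-Salpeter approach, by the
Hamiltonian\footnote{Our units are such that $\hbar=c=1$.}
\begin{equation}
H=2\sqrt{\bm p^2+m^2}-\frac{h}{\exp(b\,r)-1}\ ,\qquad
r\equiv|\bm x|\ ,\qquad b,h>0\ .\label{H}
\end{equation}
Lucha and Sch\"oberl \cite{LS} constrained its spectrum rigorously.
They showed that boundedness from below requires
$h/b\le16/(3\pi)$, bounded the levels from above variationally, and
bounded the ground state from below by the Coulomb results of
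Refs.~\cite{Herbst,MR}. For $h/b<1$, the last limit can be raised
by the theorem of Hall and Lucha \cite{HL} that the Klein--Gordon
ground-state energy lies below the semirelativistic one.

Three problems remain. First, a fixed gap separates these lower
limits from the upper ones. Second, they do not distinguish excited
states from the ground state; the general estimates of
Ref.~\cite{FSW} for excited Coulomb levels involve unspecified
constants. Third, Ref.~\cite{LS} bounds the number of
semirelativistic bound states only from below, and both Daubechies'
upper limit \cite{Daub} and Brau's trace formulae \cite{Brau}
diverge for a Coulomb singularity.

We address all three by comparing $H$ with local operators. In
Sec.~\ref{Sec:B}, this leads to our central result, the interlacing
inequalities (\ref{IL}). In Sec.~\ref{Sec:H}, we use them to count
and enclose the Hulth\'en levels. In Sec.~\ref{Sec:A}, we return to
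the example of Ref.~\cite{LS}.

\subsection{Critical Coupling and Counting Conventions}

We write $H=2\,(\omega-W)$, where
$$\omega\equiv\sqrt{\bm p^2+m^2}\ ,\qquad W\equiv\alpha\,b\,f\ ,
\qquad f(r)\equiv\frac1{\exp(b\,r)-1}\ ,\qquad
\alpha\equiv\frac h{2\,b}\ .$$
Kato's inequality states that $|\bm p|\ge\ac/r$, with
$\ac\equiv2/\pi$, and $\omega-\alpha/r$ is unbounded from below for
$\alpha>\ac$ \cite{Herbst}. Since $0\le\alpha/r-W\le\alpha\,b/2$,
it follows at once that $H$ is bounded from below if and only if
$\alpha\le\ac$, that is, $h/b\le4/\pi$. We assume this throughout
and define $H$ by its Friedrichs extension, for which the Sobolev
space $H^{1/2}$ is a form core. Operator inequalities are meant in
the sense of quadratic forms.

Let ${\cal N}_\ell[\,\cdot\,]$ denote the maximal dimension of a
space of radial functions of angular momentum $\ell$ on which a
form is negative definite. For $0<\ve\le m$ and
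$k\equiv\sqrt{m^2-\ve^2}$, we set
$$N_\ell(\ve)\equiv{\cal N}_\ell[\omega-W-\ve]\ ,\qquad
S_\ell(\ve)\equiv{\cal N}_\ell[\bm p^2+k^2-2\,\ve\,W]\ .$$
The eigenvalues of $H$ below $2\,m$ are called $2\,\ve_{n\ell}$,
$n=1,2,\dots$, with $\ve_{n\ell}\equiv m$ for absent levels. By the
minimum--maximum principle, $\ve_{n\ell}<\ve$ is equivalent to
$N_\ell(\ve)\ge n$. Note that $S_\ell(m)$ counts the levels of the
nonrelativistic Hamiltonian $2\,m+\bm p^2/m-2\,W$.

\subsection{Solvable Schr\"odinger Comparison Problems}

For $0\le\gamma<(\ell+\frac12)^2$, the operator
$$L_{\ell,\gamma}(\ve)\equiv-\frac{\dd^2}{\dd r^2}
+\ell\,(\ell+1)\,b^2f\,(1+f)+k^2-2\,\ve\,W-\gamma\,b^2f^2$$
on $(0,\infty)$, with Friedrichs boundary condition, is of Eckart
type. Its eigenvalue equation is hypergeometric in the variable
$\exp(-b\,r)$ \cite{Eckart,Flugge}. Its discrete eigenvalues are
$k^2-k_n^2$, where
$$k_n=\frac{2\,\alpha\,\ve-b\,(\nu^2+\gamma)}{2\,\nu}\ ,\qquad
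\nu\equiv n-\tfrac12+\sqrt{(\ell+\tfrac12)^2-\gamma}\ ,$$
for all $n=1,2,\dots$ with $k_n>0$. Hence it has at least $n$
negative eigenvalues if and only if
\begin{equation}
2\,\alpha\,\ve>2\,\nu\,k+b\,(\nu^2+\gamma)\ .\label{Eck}
\end{equation}
With $d\equiv b\,(\nu^2+\gamma)/2$, this condition reads
$\ve>{\cal E}(\nu,\gamma)$, where
$${\cal E}(\nu,\gamma)\equiv
\frac{\alpha\,d+\nu\sqrt{m^2\,(\alpha^2+\nu^2)-d^2}}
{\alpha^2+\nu^2}\quad\mbox{if }d<\alpha\,m\ ,\qquad
{\cal E}(\nu,\gamma)\equiv m\quad\mbox{otherwise}\ .$$
In particular, for $\ell=\gamma=0$,
\begin{equation}
S_0(\ve)=\#\{n\ge1:\lambda_n(\ve)>1\}\ ,\qquad
\lambda_n(\ve)\equiv\frac{2\,\alpha\,\ve}{n\,(n\,b+2\,k)}\ .
\label{lam}
\end{equation}

\section{Bounds on Spinless-Salpeter Level Counts}\label{Sec:B}

In this section, $W$ may be any continuous central potential with
$0<W(r)\le\ac/r$.

\subsection{Comparison with Two Local Operators}

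\emph{Suppose that $\omega+\ve\ge Y$ in the partial wave $\ell$,
for a function $Y(r)$ with $Y>W$ almost everywhere.
Then}\footnote{If $X$ is so singular that the last form takes the
value $-\infty$, this value counts as negative.}
\begin{equation}
S_\ell(\ve)\le N_\ell(\ve)\le{\cal N}_\ell[\bm p^2+k^2-X]\ ,\qquad
X\equiv\frac{2\,\ve}{W^{-1}-Y^{-1}}
=2\,\ve\,W+\frac{2\,\ve\,W^2}{Y-W}\ .\label{Red}
\end{equation}
The first inequality is the known tangent bound \cite{LS96}. It
follows from
\begin{equation}
2\,\ve\,(\omega-\ve)=\bm p^2+k^2-(\omega-\ve)^2\ .\label{tan}
\end{equation}
For the second one, we split $\psi\in H^{1/2}$ as $\psi=\phi+\chi$,
with $\phi\equiv2\,\ve\,(\omega+\ve)^{-1}\psi\in H^{3/2}$. (This
corresponds to separating the Schr\"odinger part of the free Green
function, as is done at threshold in Ref.~\cite{Brau}.) In momentum
space, one verifies that
$$\langle\psi,(\omega-\ve)\,\psi\rangle=\frac1{2\,\ve}\,
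\langle\phi,(\bm p^2+k^2)\,\phi\rangle
+\langle\chi,(\omega+\ve)\,\chi\rangle\ .$$
Completing the square in $\chi$ gives, pointwise,
$Y\,|\chi|^2-W\,|\phi+\chi|^2\ge-X\,|\phi|^2/(2\,\ve)$. Therefore
$$2\,\ve\,\langle\psi,(\omega-W-\ve)\,\psi\rangle\ge
\langle\phi,(\bm p^2+k^2-X)\,\phi\rangle\ .$$
The map $\psi\mapsto\phi$ is linear, injective and preserves
$\ell$, so Eq.~(\ref{Red}) follows.

\subsection{Lower Bounds to the Relativistic Kinetic Energy}

At strong coupling, a constant difference $Y-W$ is of no use for s
waves, because the $1/r^2$ singularity of $X$ may then exceed
Hardy's limit $1/(4\,r^2)$. We need a function $Y$ for which $Y-W$
grows at short distances.

\subsubsection{Arbitrary Coupling: a Differential Criterion}

\emph{Let $U(r)\ge0$ be continuous on $(0,\infty)$ and
$\beta\equiv r\,U$. Then $\omega\ge U$, provided some locally
Lipschitz function $\zeta(r)$ satisfies}
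\begin{equation}
\zeta^2-r\,\frac{\dd\zeta}{\dd r}\le Q\equiv
m^2r^2-\beta^2+\ac\,(2\,\ac-\beta)_+\ .\label{Ric}
\end{equation}
Here, $(\,\cdot\,)_+$ is the positive part. By operator
monotonicity of the square root, it suffices to treat s waves. For
a real reduced radial function $u$, the standard extension
$\Psi(r,y)=(e^{-y\,\omega}u)(r)$ to the quadrant $r,y>0$
\cite{CS,FF} vanishes at $r=0$ and obeys
$$\langle u,\omega\,u\rangle=\iint\dd r\,\dd y
\left(|\nabla\Psi|^2+m^2\,\Psi^2\right).$$
By density and Fatou's lemma, we need only show that this integral
is at least $\int\dd r\,U\,\Psi(r,0)^2$ for all smooth $\Psi$ with
compact support in $\{r>0,\ y\ge0\}$. With $r=\rho\sin\theta$ and
$y=\rho\cos\theta$, the difference of the two integrals is
\begin{equation}
\int_0^\infty\frac{\dd\rho}\rho\left\{\int_0^{\pi/2}\dd\theta
\left[(\rho\,\partial_\rho\Psi)^2+m^2\rho^2\,\Psi^2
+(\partial_\theta\Psi)^2\right]
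-\beta(\rho)\,\Psi^2\big|_{\theta=\pi/2}\right\}.\label{pol}
\end{equation}
As in a Born--Oppenheimer lower bound, we replace the angular part
at each $\rho$ by its lowest eigenvalue $\sigma$. The angular
ground state is proportional to $\sin(\ac\,z\,\theta)/z$, with
$$\beta=\ac\,z\cot z\ ,\qquad\sigma=\ac^2\,z^2\ ,\qquad
\sigma+\beta^2=\frac{\ac^2\,z^2}{\sin^2z}>0\ .$$
Here $0\le z\le\pi/2$ for $\beta\le\ac$, and $z$ is imaginary for
$\beta>\ac$. In both cases, we have the Wilker-type inequality
(cf.\ Ref.~\cite{WS})
$$\frac{z^2}{\sin^2z}+z\cot z-2=-\frac1{\sin^2z}\sum_{j=3}^\infty
\frac{(j-2)\,(-4\,z^2)^j}{2\,(2j)!}\ge0\ .$$
Indeed, for imaginary $z$ all terms of the sum are positive and
$\sin^2z<0$. For real $z\le\pi/2$, the terms alternate, decrease in
modulus, and begin with a negative one. Consequently,
$\sigma\ge-\beta^2+\ac\,(2\,\ac-\beta)_+$. By Eq.~(\ref{Ric}) and
an integration by parts, the expression (\ref{pol}) is thus not
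less than
$$\iint\frac{\dd\rho}\rho\,\dd\theta
\left[(\rho\,\partial_\rho\Psi)^2+Q\,\Psi^2\right]\ge
\iint\frac{\dd\rho}\rho\,\dd\theta\,
(\rho\,\partial_\rho\Psi+\zeta\,\Psi)^2\ge0\ .$$

\subsubsection{Critical Coupling: Two Refinements of Kato's
Inequality}

The choice $U=\ac/r+\ve_{\rm c}$ and
$\zeta=3\,\ac\,\ve_{\rm c}\,r$ satisfies Eq.~(\ref{Ric}) if
$m^2=(1+9\,\ac^2)\,\ve_{\rm c}^2$. Hence
\begin{equation}
\omega-\frac{\ac}r\ge\ve_{\rm c}\equiv\frac m{\sqrt{1+36/\pi^2}}
>0.46\,m\ .\label{ec}
\end{equation}
This closed form is slightly weaker than the Coulomb bound obtained
numerically by Raynal \emph{et al.}~\cite{Raynal}.

The second refinement is the decisive one. (For remainder terms of
a different kind, see Ref.~\cite{SSS}.) \emph{For $0<\ve\le m$,
let}
$$R\equiv\frac1{\pi\,\ve}\ ,\qquad t\equiv\frac rR\ ,\qquad
\tau\equiv-\ln t\ ,\qquad\xi\equiv0.48\,t\,\tau\ .$$
\emph{Then}
\begin{equation}
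\omega+\ve\ge Y_0(r)\equiv\begin{cases}
\ac\,(1+\xi)/r&\mbox{for }r\le R\ ,\\
2\,\ve&\mbox{for }r\ge R\ .\end{cases}\label{Y0}
\end{equation}
We verify Eq.~(\ref{Ric}) for $U=Y_0-\ve$, using
$m\,r\ge\ve\,r=\ac\,t/2$ and the continuous function
$$\zeta=(0.59\,\tau+0.3)\,t\quad\mbox{for }t\le1\ ,\qquad
\zeta=\frac{(4-t)_+^2}{30\,t}\quad\mbox{for }t\ge1\ .$$
\begin{itemize}
\item For $t\ge1$, we have $\beta=\ac\,t/2$, so
$Q\ge\frac12\,\ac^2\,(4-t)_+\ge0.2\,(4-t)_+$. On the other hand,
$$\zeta^2-r\,\frac{\dd\zeta}{\dd r}=(4-t)_+\left[\frac{4+t}{30\,t}
+\frac{(4-t)^3}{900\,t^2}\right]
\le\left(\frac16+\frac3{100}\right)(4-t)_+\le Q\ .$$
\item For $t\le1$, we have $\beta=\ac\,(1+\xi-t/2)$. The maximum of
$\xi-t$ is $0.48\exp(-1-1/0.48)<0.022$. Hence
$$Q\ge\ac^2\left[\tfrac32\,t-\xi\,(3+\xi-t)\right]
\ge(0.607-0.59\,\tau)\,t\ .$$
The maximum of $\zeta^2/t=(0.59\,\tau+0.3)^2\,e^{-\tau}$ is
$1.18^2\exp(-88/59)<0.314$, and
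$-r\,\dd\zeta/\dd r=(0.29-0.59\,\tau)\,t$. Hence
$$\zeta^2-r\,\frac{\dd\zeta}{\dd r}\le(0.604-0.59\,\tau)\,t\le Q\ .$$
\end{itemize}

\subsection{Semirelativistic vs.\ Schr\"odinger Levels:
Interlacing}

\emph{Let $1/W(r)-\pi\,r/2$ be nonnegative and nondecreasing. Then,
for all $0<\ve\le m$,}
\begin{equation}
S_0(\ve)\le N_0(\ve)\le S_0(\ve)+1\ ,\qquad
S_\ell(\ve)\le N_\ell(\ve)\le S_{\ell-1}(\ve)\quad(\ell\ge1)\ .
\label{IL}
\end{equation}
The hypothesis holds, for every $\alpha\le\ac$, for the Hulth\'en
potential, the Yukawa potential $\alpha\exp(-b\,r)/r$, and the
Coulomb potential $\alpha/r$.

Only the upper limits remain to be proved. For $\ell\ge1$, Kato's
inequality permits $Y=W+\ve$ in Eq.~(\ref{Red}). Then
$X=2\,\ve\,W+2\,W^2$, and $2\,W^2\le2\,\ac^2/r^2<2\,\ell/r^2$. The
last expression is the difference between the centrifugal terms for
$\ell$ and $\ell-1$, which gives the claim.

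For $\ell=0$, we take $Y=Y_0$. If $r<R$, then $W^{-1}\ge r/\ac$ and
$\xi\le0.48/e<0.177$ yield
$$X(r)\le\frac{2\,\ve\,\ac\,(1+\xi)}{r\,\xi}
=\frac{\ac^2\,(1+\xi)}{0.48\,r^2\,\tau}\le\frac1{r^2\ln(R/r)}
=-\frac{u_0''(r)}{u_0(r)}\ ,\qquad u_0(r)\equiv r\ln\frac Rr>0\ .$$
If $r>R$, then $Y_0^{-1}=\pi\,R/2$, and the monotonicity hypothesis
yields
$$W^{-1}(r)-Y_0^{-1}\ge W^{-1}(r-R)\qquad\Longrightarrow\qquad
X(r)\le2\,\ve\,W(r-R)\ .$$
Now take a finite-dimensional space of reduced radial functions $u$
on which $-\dd^2/\dd r^2+k^2-X$ is negative definite. The condition
$u(R)=0$ lowers its dimension by at most one. For the remaining
functions, the interval $(0,R)$ contributes a nonnegative amount to
the form. This follows from the identity
$$\int_0^R\dd r\left(|u'|^2+\frac{u_0''}{u_0}\,|u|^2\right)
=\int_0^R\dd r\,u_0^2\left|\left(\frac u{u_0}\right)'\right|^2\ge0$$
for $u\in C_0^\infty(0,R)$, and by Fatou's lemma for
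$u\in H^1_0(0,R)$. The contribution of $(R,\infty)$ must therefore
be negative. Thus $u\mapsto u(R+\cdot)$ maps the reduced space
injectively onto a space on which
$-\dd^2/\dd r^2+k^2-2\,\ve\,W$ is negative definite. Its dimension
is at most $S_0(\ve)$, which completes the proof of
Eq.~(\ref{IL}).

\section{Location and Number of Hulth\'en Bound States}
\label{Sec:H}

\subsection{Closed-Form Bounds on All Energy Levels}

From now on, $W$ is the Hulth\'en potential. Equations (\ref{Eck}),
(\ref{ec}) and (\ref{IL}) give, for all $\alpha\le\ac$,
\begin{equation}
\ve_{\rm c}\le\ve_{10}\le{\cal E}(1,0)\le\ve_{20}\le{\cal E}(2,0)
\le\ve_{30}\le{\cal E}(3,0)\le\cdots\ .\label{chain}
\end{equation}
A second estimate covers the higher partial waves, and sharpens the
s-wave lower limits at moderate coupling. \emph{If
$\omega-W\ge\ve_*\ge0$, then}
\begin{equation}
\ve_{n\ell}\ge{\cal E}\!\left(n-\tfrac12+
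\sqrt{(\ell+\tfrac12)^2-\gamma}\,,\,\gamma\right)
\qquad\mbox{for}\qquad
\frac{2\,\alpha^2\,m}{m+\ve_*}\le\gamma<(\ell+\tfrac12)^2\ .
\label{CF}
\end{equation}
To see this, put $Y=W+\ve+\ve_*$ in Eq.~(\ref{Red}), so that
$X\le2\,\ve\,W+\gamma\,b^2f^2$. In addition,
$1/r^2\ge b^2/[4\sinh^2(b\,r/2)]=b^2f\,(1+f)$. Hence $N_\ell(\ve)$
cannot exceed the number of negative eigenvalues of
$L_{\ell,\gamma}(\ve)$, which is given by Eq.~(\ref{Eck}).

For $\ell\ge1$, an admissible $\gamma$ always exists. As $\ve_*$,
we may use $\ve_{\rm c}$ or, for $\alpha\le\frac12$, the
Martin--Roy bound \cite{MR} on $\omega-\alpha/r$,
\begin{equation}
\ve_*=m\,\sqrt{\tfrac12\left(1+\sqrt{1-4\,\alpha^2}\right)}\ .
\label{MRb}
\end{equation}

\subsection{Maximum Number of Semirelativistic Bound States}

Let $g\equiv m\,h/b^2=2\,\alpha\,m/b$ and
$\bar n\equiv\lceil\sqrt g\,\rceil$. \emph{For all $h/b\le4/\pi$,
the number $N_0(m)$ of s-wave bound states and the total number $N$
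of bound states, counted with multiplicity, satisfy}
\begin{equation}
\bar n-1\le N_0(m)\le\bar n\ ,\qquad
N\le\frac{\bar n\,(\bar n+1)\,(2\,\bar n+1)}6\ .\label{N}
\end{equation}
The first statement is Eq.~(\ref{IL}) with $S_0(m)=\bar n-1$. For
$\ell\ge1$, Eq.~(\ref{CF}) applies with
$\gamma=2\,\alpha^2<2\,\ell$, so that $\nu>n+\ell-1$. By
Eq.~(\ref{Eck}), a bound state requires $\nu^2<g$. Thus all bound
states have $n+\ell\le\bar n$, and summing the multiplicities
$2\,\ell+1$ gives the second statement.

The additional s-wave state can indeed occur. For $g=1$, we have
$S_0(m)=0$, and the nonrelativistic form vanishes on
$u=1-\exp(-b\,r)$. By Eq.~(\ref{tan}), the semirelativistic form is
strictly negative on $u$, and it remains so if $u$ is cut off
slowly at a large distance. Hence $N_0(m)=1$.

\subsection{Convergent Enclosures of the s-Wave Levels}
\label{Sec:T}

Lower bounds of Temple--Kato type \cite{Temple,Kato} require prior
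knowledge of a point separating the level in question from the next
one. Interlacing supplies such a point for every s-wave level. Let
$\alpha<\ac$ and $0<\ve<m$. For an s-wave trial state
$\psi\in H^{1/2}$, not necessarily normalized, we write
$\langle\,\cdot\,\rangle\equiv\langle\psi,\cdot\,\psi\rangle$ and
define
$$D_1\equiv\langle\omega-\ve\rangle-\langle W\rangle\ ,\qquad
D_2\equiv\langle W\rangle-\langle W\,(\omega-\ve)^{-1}\,W\rangle\ .$$
\begin{itemize}
\item[(i)] \emph{Let $\alpha/\ac\le\Lambda<1$ be such that
$N_0(\ve)\le n$ at the coupling $\alpha/\Lambda$; this holds
whenever $\Lambda\ge\lambda_n(\ve)$. Then $\Lambda\,D_1<D_2$
implies $\ve_{n0}\ge\ve$.}
\item[(ii)] \emph{If $D_2<0$, then $\ve_{10}<\ve$. If $n\ge2$ and
$1<\Lambda<\lambda_{n-1}(\ve)$, then $\Lambda\,D_1<D_2$ implies
$\ve_{n0}<\ve$.}
\item[(iii)] \emph{If $\ve_{n0}<m$, then test {\rm(i)} succeeds for
every $\ve<\ve_{n0}$ sufficiently close to $\ve_{n0}$, with
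$\Lambda=\max\{\alpha/\ac,\lambda_n(\ve)\}$ and a reduced radial
function given by a finite sum}
\begin{equation}
u(r)=\sum_jc_j\left(e^{-\mu_jr}-e^{-\mu_j'r}\right),\qquad
\mu_j>0\ ,\qquad\mu_j'\equiv\mu_j+b\ .\label{trial}
\end{equation}
\end{itemize}

For the proof, we equip the s-wave part of $H^{1/2}$ with the
scalar product $\langle\,\cdot\,,(\omega-\ve)\,\cdot\,\rangle$.
There, the Birman--Schwinger operator
$K\equiv(\omega-\ve)^{-1}W$ is bounded, self-adjoint and
nonnegative. The dimension of its spectral subspace for
$(\Lambda,\infty)$ equals $N_0(\ve)$ at the coupling
$\alpha/\Lambda$. By Eqs.~(\ref{lam}) and (\ref{IL}), it is at most
$n$ if $\Lambda\ge\lambda_n$, and at least $n-1$ if
$\Lambda<\lambda_{n-1}$.

The expectation value of $(K-1)\,(K-\Lambda)$ is
$\Lambda\,D_1-D_2$. If it is negative, $K$ has spectrum strictly
between $1$ and $\Lambda$. In case (i), this leaves at most $n-1$
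dimensions for $(1,\infty)$, so $N_0(\ve)\le n-1$. In case (ii), it
adds one dimension to the $n-1$ above $\Lambda$, so
$N_0(\ve)\ge n$. Finally, $D_2$ is the expectation value of
$K\,(1-K)$, which can be negative only if $K$ has spectrum
above~$1$.

For (iii), note first that $\lambda_n(\ve_{n0})<1$. Otherwise, the
Schr\"odinger form at $\ve=\ve_{n0}$ would be nonpositive on an
$n$-dimensional space, and Eq.~(\ref{tan}) would give the
contradiction $N_0(\ve_{n0})\ge n$. Since $\lambda_n$ is
increasing, $1-\Lambda$ stays above a positive constant for
$\ve<\ve_{n0}$. For the normalized exact eigenfunction and
$\delta\equiv\ve_{n0}-\ve$, we find
$$D_1=\delta\ ,\qquad
D_1-D_2=\delta^2\,\langle(\omega-\ve)^{-1}\rangle
\le\frac{\delta^2}{m-\ve}\ .$$
Hence $\Lambda\,D_1<D_2$ as soon as
$0<\delta<(1-\Lambda)\,(m-\ve)$. This strict inequality survives
approximation in $H^{1/2}$, and the functions (\ref{trial}) with
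$\mu_j=j\,b$ are dense there. Indeed, any
$u\in C_0^\infty(0,\infty)$ equals $q\,(1-q)\,P(q)$, with
$q=\exp(-b\,r)$ and $P\in C^1[0,1]$, and approximating $P$ by
polynomials in $C^1$ approximates $u$ in $H^1$. This proves (iii).
By the same density, the Rayleigh--Ritz upper limits converge too,
so each s-wave level can be enclosed to any accuracy.

For the states (\ref{trial}) with real $c_j$, all expectation
values are elementary. The reason is that
$W\,u=\alpha\,b\sum_jc_j\,e^{-\mu_j'r}$ is again a sum of
exponentials, whose sine transforms are
$\sqrt{2/\pi}\,p/(p^2+\mu^2)$. Partial fractions then reduce the
integrals involving $\omega$ to
$$\int_0^\infty\frac{\dd p}{\sqrt{p^2+m^2}\,(p^2+\mu^2)}
=\frac{\arccos(\mu/m)}{\mu\sqrt{m^2-\mu^2}}\ .$$
To state the result, we define
$$G_\pm(\mu)\equiv\pm\,\ve\,\mu+\frac{2\,\mu}\pi\times\begin{cases}
\sqrt{m^2-\mu^2}\,\arccos(\mu/m)&\mbox{for }\mu\le m\ ,\\
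-\sqrt{\mu^2-m^2}\,\operatorname{arcosh}(\mu/m)&\mbox{for }\mu\ge m\ .
\end{cases}$$
Square brackets denote divided differences with respect to $\mu^2$,
taken as limits if arguments coincide:
$$G[\mu,\eta]\equiv\frac{G(\mu)-G(\eta)}{\mu^2-\eta^2}\ ,\qquad
G[\mu,\eta,k]\equiv\frac{G[\mu,k]-G[\eta,k]}{\mu^2-\eta^2}\ .$$
Then
\begin{align}
\langle\omega-\ve\rangle&=\sum_{i,j}c_i\,c_j\left(G_-[\mu_i,\mu_j]
-2\,G_-[\mu_i,\mu_j']+G_-[\mu_i',\mu_j']\right),\nonumber\\
\langle W\rangle&=\alpha\,b^2\sum_{i,j}
\frac{c_i\,c_j}{(\mu_i+\mu_j')\,(\mu_i'+\mu_j')}\ ,\label{ME}\\
\langle W\,(\omega-\ve)^{-1}\,W\rangle&=-\alpha^2\,b^2\sum_{i,j}
c_i\,c_j\,G_+[\mu_i',\mu_j',k]\ .\nonumber
\end{align}

\section{Applications}\label{Sec:A}

We adopt the parameter values used in Refs.~\cite{LS,Z},
$$m=1\ ,\qquad b=0.15\ ,\qquad h=0.11\qquad\Longrightarrow\qquad
\alpha=\frac{11}{30}\ ,\qquad g=\frac{44}9\ ,$$
and denote the s-wave binding energies by
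$B_n\equiv2\,(\ve_{n0}-m)$. For the ground state and its radial
excitation, Ref.~\cite{LS} finds
$$-0.167\le B_1\le-0.10577\ ,\qquad B_2\le-0.0022398\ .$$
The best lower limit that we can extract from the literature is the
Klein--Gordon bound \cite{HL}. As $L_{0,\alpha^2}$ is the
Klein--Gordon operator, Eq.~(\ref{Eck}) evaluates it to
$B_1\ge-0.1164$. The results of Sec.~\ref{Sec:H} lead further:

\begin{itemize}
\item Equation (\ref{MRb}) allows $\ve_*=0.9$, so Eq.~(\ref{CF})
holds with $\gamma=0.1475$. For $\ell=0$, $n\ge3$, and for all
$\ell\ge2$, this gives $\nu>2.8>\sqrt g$, so these levels are
absent. Since $S_0(m)=2$, there are exactly two s-wave bound
states.

\item To exclude p waves, it suffices, by Eq.~(\ref{Red}), to
exhibit a function $u>0$ with
$$-u''+\left(\frac2{r^2}-g\,b^2f-\gamma\,b^2f^2\right)u\ge0\ .$$
Let $z\equiv b\,r/2$ and $A\equiv2.95$, so that $A\,(3-A)=\gamma$,
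and define $u$ by $r\,u'/u=A\,e^{-z}-1$. Then
\begin{align*}
2-\frac{r^2\,u''}u&=e^{-z}\left[\gamma+A\,z+A^2\,(1-e^{-z})\right],\\
b^2r^2\,(g\,f+\gamma\,f^2)&\le
e^{-z}\left[\gamma+\frac{2\,g\,z^2}{\sinh z}\right].
\end{align*}
Thus we need
$$F(z)\equiv\frac{\sinh z}z\left(A+A^2\,\frac{1-e^{-z}}z\right)
\ge2\,g=9.77\dots\ .$$
As a superposition of exponentials with positive weights, $F$ is
convex. Since $F(0.9)>9.90$ and $0<F'(0.9)<0.04$, its tangent at
$z=0.9$ shows that $F>9.86$ for all $z\ge0$. Hence \emph{$H$ has
exactly two bound states}.

\item Test (i) may be used with $\Lambda=0.78$. At the coupling
$\alpha/\Lambda=0.4700\dots$, Eqs.~(\ref{MRb}) and (\ref{CF}) allow
$\ve_*=0.81$ and $\gamma=0.2475$, that is, $\nu=n-0.45$. At this
coupling, the condition (\ref{Eck}) fails for $n=3$ at every
$\ve\le1$, and for $n=2$ at $\ve=0.9469$. Test (ii) may be used for
$n=2$ with $\Lambda=2$, since $\lambda_1(0.99876)>2.9$.

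\item We choose the trial states (\ref{trial}) with
\begin{align*}
n=1:\quad&\mu_j=0.34,\ 0.85,\ 3.35,\ 19.85\ ,\\
&c_j=1,\ 0.374,\ 0.97,\ 1.95\ ;\\
n=2:\quad&\mu_j=0.05,\ 0.22,\ 0.85,\ 3.35,\ 19.85\ ,\\
&c_j=-0.448,\ 1,\ 0.247,\ 0.54,\ 1.1\ .
\end{align*}
They have $\langle W\rangle=0.01523877\dots$ and
$\langle W\rangle=0.00623820\dots$, respectively. Table~\ref{Tab}
lists the values of $D_1$ and $D_2$ given by the finite sums
(\ref{ME}). (Because of cancellations, $G_\pm$ should be evaluated
to about nine decimal places.) All four tests are passed, whence
\begin{equation}
-0.10620\le B_1<-0.10586\ ,\qquad-0.00252\le B_2<-0.00248\ .
\label{res}
\end{equation}
The ground-state interval is about 180 times narrower than that of
Ref.~\cite{LS}, and about 30 times narrower than the one obtained
with the Klein--Gordon bound. The excited state is bound at least
10\% more deeply than its earlier variational limit.
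\end{itemize}

\begin{table}[ht]
\caption{The tests of Sec.~\ref{Sec:T} for the two bound states of
the Hamiltonian (\ref{H}) with $m=1$, $b=0.15$, $h=0.11$. The
second row requires $D_2<0$; the others require
$\Lambda\,D_1<D_2$.}\label{Tab}
\begin{center}
\begin{tabular}{ccccrrl}\hline\hline\\[-2ex]
$n$&Test&$\ve$&$\Lambda$&$10^6\,D_1$&$10^6\,D_2$&Conclusion\\[.5ex]
\hline\\[-2ex]
1&(i)&0.94690&0.78&$20.25$&$16.29$&$B_1\ge-0.10620$\\
1&(ii)&0.94707&--&$3.48$&$-0.56$&$B_1<-0.10586$\\
2&(i)&0.99874&0.78&$7.78$&$6.28$&$B_2\ge-0.00252$\\
2&(ii)&0.99876&2&$-2.59$&$-4.35$&$B_2<-0.00248$\\[.5ex]
\hline\hline\end{tabular}
\end{center}
\end{table}

\section{Summary and Concluding Remarks}

The number of spinless-Salpeter levels below a given energy lies
between the level counts of two local Schr\"odinger operators.
Combined with a logarithmic refinement of Kato's inequality, this
comparison yields the interlacing relations (\ref{IL}), which to
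our knowledge are new, and in which the single additional s-wave
state cannot be dispensed with. They apply to the Yukawa and
Coulomb potentials as well. For the latter, they place the $n$-th
s-wave level, $n\ge2$, between $2\,m/\sqrt{1+\alpha^2/(n-1)^2}$ and
$2\,m/\sqrt{1+\alpha^2/n^2}$ for all $\alpha\le2/\pi$.

For the Hulth\'en problem, the limits (\ref{chain}), (\ref{CF}) and
(\ref{N}) together constrain every level, and the number of levels,
over the whole range $h/b\le4/\pi$ in which the Hamiltonian is
bounded from below. The convergent enclosures of Sec.~\ref{Sec:T}
are established only for s waves and $h/b<4/\pi$. Extending them to
$\ell\ge1$ would require separating consecutive levels within one
partial wave, which the second relation in Eq.~(\ref{IL}) does not
guarantee.

\small
\begin{thebibliography}{30}
\bibitem{LS}W.~Lucha and F.~F.~Sch\"oberl, \emph{The Spinless
Relativistic Hulth\'en Problem}, arXiv:1408.4957.
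\bibitem{Herbst}I.~W.~Herbst, Commun.~Math.~Phys.~{\bf 53} (1977)
285; {\bf 55} (1977) 316 (addendum).
\bibitem{MR}A.~Martin and S.~M.~Roy, Phys.~Lett.~B {\bf 233} (1989)
407.
\bibitem{HL}R.~L.~Hall and W.~Lucha, Phys.~Lett.~A {\bf 374} (2010)
1980, arXiv:0906.2001.
\bibitem{FSW}R.~L.~Frank, H.~Siedentop, and S.~Warzel,
Doc.~Math.~{\bf 14} (2009) 463.
\bibitem{Daub}I.~Daubechies, Commun.~Math.~Phys.~{\bf 90} (1983)
511.
\bibitem{Brau}F.~Brau, Phys.~Lett.~A {\bf 313} (2003) 363,
arXiv:math-ph/0401022.
\bibitem{Eckart}C.~Eckart, Phys.~Rev.~{\bf 35} (1930) 1303;
M.~F.~Manning and N.~Rosen, Phys.~Rev.~{\bf 44} (1933) 953.
\bibitem{Flugge}S.~Fl\"ugge, \emph{Practical Quantum Mechanics\/}
(Springer, Berlin, 1994).
\bibitem{LS96}W.~Lucha and F.~F.~Sch\"oberl, Phys.~Rev.~A {\bf 54}
(1996) 3790, arXiv:hep-ph/9603429.
\bibitem{CS}L.~Caffarelli and L.~Silvestre, Commun.~Partial
Differ.~Equ.~{\bf 32} (2007) 1245.
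\bibitem{FF}M.~M.~Fall and V.~Felli, Discrete
Contin.~Dyn.~Syst.~{\bf 35} (2015) 5827.
\bibitem{WS}S.-H.~Wu and H.~M.~Srivastava, Integral Transforms
Spec.~Funct.~{\bf 18} (2007) 529.
\bibitem{Raynal}J.~C.~Raynal, S.~M.~Roy, V.~Singh, A.~Martin, and
J.~Stubbe, Phys.~Lett.~B {\bf 320} (1994) 105.
\bibitem{SSS}J.~P.~Solovej, T.~\O stergaard S\o rensen, and
W.~L.~Spitzer, Commun.~Pure Appl.~Math.~{\bf 63} (2010) 39.
\bibitem{Temple}G.~Temple, Proc.~R.~Soc.~London A {\bf 119} (1928)
276.
\bibitem{Kato}T.~Kato, J.~Phys.~Soc.~Jpn.~{\bf 4} (1949) 334.
\bibitem{Z}S.~Zarrinkamar, A.~A.~Rajabi, H.~Hassanabadi, and
H.~Rahimov, Phys.~Scr.~{\bf 84} (2011) 065008.
\end{thebibliography}
\end{document}
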